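# Descent of Vector Bundles along Simplicial Resolutions

Claude

*Autonomous unpublished manuscript*

Deligne's mixed Hodge theory studies a singular complex variety $X$ through a simplicial resolution $a_\bullet:X_\bullet\to X$ [4]. No information is lost for constant coefficients. For coherent coefficients, the corresponding statement is a condition on the singularities: $X$ is *Du Bois* if $\mathcal O_X\to Ra_{\bullet*}\mathcal O_{X_\bullet}$ is an isomorphism [5], [21]. Saito [18] expressed the target by mixed Hodge Modules and identified its $\mathcal H^0$ with the weak normalization. He deduced Steenbrink's conjecture that rational singularities are Du Bois, which was also proved by Kovács [16]. Log canonical singularities are Du Bois by Kollár and Kovács [15], and quasi-log canonical ones by Fujino and Liu [10].

These theorems say that $X_\bullet$ computes the cohomology of $X$ with coefficients in the additive group. We consider the same question for $GL_r$: *does every vector bundle on $X_\bullet$ come from $X$?*

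Local systems always descend; see [20]. Vector bundles descend along proper surjections of perfect schemes [2], and also when derived fibre products are used [12]. A simplicial resolution in characteristic zero, however, sees only the reduced fibres. The closest earlier result is due to Greb, Kebekus, Peternell and Taji [11]. Using the minimal model program, they show that a bundle on a resolution of a klt variety descends if it is numerically flat on the fibres. This essentially answers the question for klt varieties. To our knowledge it was open for log canonical, for rational and for Du Bois singularities. We answer it in all three cases.

**0.1. Theorem.** *Let $X$ be Zariski locally quasi-log canonical. For example, $X$ may underlie a log canonical or semi-log canonical pair, or be a union of log canonical centres. Then:*

(i) *Pull-back is an equivalence between vector bundles on $X$ and vector bundles on $X_\bullet$.*

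(ii) *Let $f:Y\to X$ be proper and surjective with connected fibres. A vector bundle on $Y$ which is trivial on every reduced fibre is the pull-back of a vector bundle on $X$.*

(iii) *For a variety $U$ with an action of $GL_r$, the groupoids of morphisms from $X$ and from $X_\bullet$ to the stack $[U/GL_r]$ are equivalent.*

So the theorem of Kollár and Kovács has a non-abelian version. Steenbrink's conjecture does not, and the failure can be prescribed. Call a Lie algebra *balanced* if it has a finite presentation with as many relations as generators. By a *germ* at $x$ we mean a bundle on a simplicial resolution of an étale neighbourhood of $x$, up to refinement.

**0.2. Theorem.** *Let $\mathfrak g$ be a balanced complex Lie algebra with $\mathfrak g=[\mathfrak g,\mathfrak g]$. There is an isolated rational singularity $(X,x)$ such that, for every $r$, the isomorphism classes of germs of rank $r$ at $x$ correspond bijectively to those of $r$-dimensional representations of $\mathfrak g$. The trivial germ corresponds to the trivial representation.*

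Take $\mathfrak g=\mathfrak{sl}_2$. We obtain a resolution of a rational, hence Du Bois, singularity, and a bundle of rank two on it which is trivial on all reduced fibres and does not descend. Every finitely generated perfect Lie algebra is a quotient of a balanced perfect one, so its representations occur as well. In fact there is no computable criterion for descent.

**0.3. Corollary.** *No algorithm decides, given equations over $\mathbb Q$ of an isolated rational singularity $(X,x)$, whether all germs at $x$ are trivial.*

The difference between the two theorems can be seen by filtering the functions on a resolution by their vanishing along the fibre over $x$. The Du Bois condition allows the graded pieces to have nonzero $H^1$ and $H^2$, provided that these cancel by a differential $d$. For a bundle of higher rank, the equation $d\rho=0$ is replaced by $d\rho+\rho\wedge\rho=0$. This can have nonzero solutions even when $d$ is bijective, and we realize such solutions in (0.2). In the log canonical case, the multiplier ideals of $x$ give a filtration without cancellation. The price is that we obtain sections with poles. We remove the poles by applying the same argument to all tensor powers of the bundle. This last step is special to vector bundles, and we do not prove the analogue of (0.1) for perfect complexes.

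In §1 we describe bundles on $X_\bullet$ intrinsically, and in §2 we prove (0.1). The thickening of $\mathbb P^2$ constructed in §3 is turned into a rational singularity in §4, which gives (0.2). We deduce (0.3) in §5.

A variety is a reduced separated scheme of finite type over $\mathbb C$, and points are closed points.

## 1. Weak Bundles

**1.1.** A *proper cover* is a proper surjective morphism of varieties. A variety is *weakly normal* if every function on an open subset which becomes regular on a proper cover is regular; compare [18, 5.1]. Normal varieties and simple normal crossing (snc) divisors are weakly normal.

Let $V=(V_x)_{x\in X}$ be a family of $r$-dimensional vector spaces. Consider a proper cover $p:Y\to X$ and a vector bundle $\mathcal V$ on $Y$ with identifications $\mathcal V_y=V_{p(y)}$. They give a pointwise isomorphism
$$\tau:\mathrm{pr}_1^*\mathcal V\to \mathrm{pr}_2^*\mathcal V\quad\text{on }(Y\times_XY)_{\rm red}.$$
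We call $(Y,\mathcal V)$ a *chart* if $\tau$ becomes regular on some proper cover. Two charts are equivalent if their disjoint union is a chart. A *weak bundle* is a family $V$ with an equivalence class of charts. Weak bundles have pull-backs, duals and tensor products.

A *weak section* is a choice of vectors $s_x\in V_x$ whose pull-back to some chart is regular. The pull-back is then regular on every weakly normal variety mapping to a chart. A morphism $V\to V'$ is a weak section of $V^*\otimes V'$. We say that $V$ is *effective* if it has, Zariski locally, a frame of weak sections.

On a weakly normal variety, effective weak bundles are the same as vector bundles. Suppose that $g:Y\to X$ is a morphism with $Y$ weakly normal, and that $g^*V$ is a vector bundle $\mathcal V$. Then
$$\mathcal V|_T=V_x\otimes\mathcal O_T\quad\text{for every weakly normal subvariety } T\subset g^{-1}(x).\tag{1.1.1}$$

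**1.2.** A simplicial resolution is a proper hypercovering by smooth varieties. A vector bundle on $X_\bullet$ is a bundle $\mathcal V$ on $X_0$ with an isomorphism $d_1^*\mathcal V\simeq d_0^*\mathcal V$ satisfying the cocycle condition on $X_2$.

The maps $X_1\to X_0\times_XX_0$ and $X_2\to(\mathrm{cosk}_1X_\bullet)_2$ are surjective. So any two points of $X_0$ over $x$ are joined by a point of $X_1$. The resulting isomorphism of fibres is independent of that point, and these isomorphisms are transitive. Thus $(X_0,\mathcal V)$ is a chart, and we obtain a functor
$$\{\text{vector bundles on }X_\bullet\}\to\{\text{weak bundles on }X\}.\tag{1.2.1}$$
It is fully faithful because $X_0$ is smooth. We shall see in (2.5) that it is an equivalence.

**1.3. Lemma.** *A weak bundle on an irreducible normal affine variety $N$ becomes effective after a projective birational morphism $Y\to N$.*

*Proof.* In a chart, choose an irreducible closed subvariety $Y_1$ which is generically finite onto $N$. Let $N'$ be the normalization of $N$ in a Galois closure of $\mathbb C(Y_1)$, with group $G$. The rational map $N'\dashrightarrow Y_1$ is resolved by blowing up an ideal. Let $Y'$ be the normalized blow-up of the product of the $G$-translates of this ideal.

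The weak bundle is a vector bundle $\mathcal V$ on $Y'$. The identity maps of the spaces $V_x$ define a $G$-linearization of $\mathcal V$, which is regular because $Y'$ is normal. Given an orbit over $x$, extend a basis of $V_x$, taken at all points of the orbit, to sections on an invariant affine neighbourhood. Their averages are invariant and form a frame near the orbit. They define a frame of weak sections on $Y=Y'/G$. ∎

**1.4. Lemma.** *Let $f:Y\to X$ be a proper cover with connected fibres, and $\mathcal V$ a vector bundle on $Y$ which is trivial on every reduced fibre. Then $(Y,\mathcal V)$ is a chart for the family $V_x=H^0(f^{-1}(x)_{\rm red},\mathcal V)$.*

*Proof.* By cohomology and base change, a fibrewise trivial bundle on a proper flat family with connected reduced fibres over a reduced base is a pull-back from the base. Applying this over the strata of a suitable stratification of $X$, we see that the graph $\Gamma$ of $\tau$ is constructible.

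Let $C$ be a smooth curve mapping to $Y\times_XY$. After a finite base change, the two resulting points of the generic fibre of $Y\times_XC\to C$ are joined by a chain of images of smooth projective curves. After a further finite base change, each of these curves extends to a proper flat family over $C$ which maps to $Y\times_XC$ and has connected reduced fibres. On each family, $\mathcal V$ is a pull-back from $C$. Hence $\tau$ is regular on $C$.

It follows that $\Gamma$ is closed in the projective completion of $\mathcal Hom(\mathrm{pr}_1^*\mathcal V,\mathrm{pr}_2^*\mathcal V)$, since every point of its closure is a limit along a curve. So $\Gamma$ is a proper cover of $(Y\times_XY)_{\rm red}$ on which $\tau$ is regular. ∎

## 2. Log Canonical Singularities

**2.1.** Let $N$ be an irreducible normal variety and $Z\subset N$ a closed subset. We say that $(N,Z)$ is *of lc type* if there are a projective birational morphism $g:Y\to N$ with $Y$ smooth, and an $\mathbb R$-divisor $B$ on $Y$ with snc support, such that:

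(a) the coefficients of $B$ are at most $1$, and the components with negative coefficient are $g$-exceptional;

(b) $-(K_Y+B)$ is $g$-nef;

(c) $g(B^{=1})=Z$.

These conditions persist under crepant pull-back to a higher log resolution.

An *lc stratification* of $X$ is a chain of closed subsets $\emptyset=X^0\subset\dots\subset X^m=X$ with the following property. Each $U^i=X^i\setminus X^{i-1}$ is irreducible and normal, and $(N,\nu^{-1}X^{i-1})$ is of lc type, where $\nu:N\to\overline{U^i}$ is the normalization. An lc stratification restricts to one on any open subset, after discarding empty strata.

**2.2. Proposition.** *A quasi-log canonical (qlc) variety is weakly normal and has an lc stratification.*

*Proof.* We use the following results of Fujino and Fujino–Liu.

(1) A qlc variety is seminormal, which over $\mathbb C$ means weakly normal. It is the union of its finitely many qlc strata, and an intersection of strata is a union of strata. Each stratum $C$ is qlc. The locus $\operatorname{Nqklt}(C)$ is the union of the strata properly contained in $C$, and $C$ is normal outside it. See [7, §§6.2–6.3].

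(2) The normalization $\nu:N\to C$ of an irreducible qlc variety is qlc, and $\operatorname{Nqklt}(N)=\nu^{-1}\operatorname{Nqklt}(C)$. See [9, Theorem 1.1].

(3) For an irreducible normal qlc pair $[N,\omega]$, there is a projective birational $g:Y\to N$ with $Y$ smooth and $K_Y+B+M=g^*\omega$. Here $B$ has snc support and satisfies (a), $M$ is $g$-nef, and $g(B^{=1})=\operatorname{Nqklt}(N)$. See [8, Theorem 1.7].

Order the strata by increasing dimension, and let $X^i$ be the union of the first $i$. If $C$ is the $i$-th stratum, then $C\cap X^{i-1}=\operatorname{Nqklt}(C)$ by (1). The assertion follows from (2) and (3). ∎

**2.3. Lemma.** *Let $g:Y\to N$ and $B$ be as in (2.1), and let $\Sigma\subset N$ be a finite set. Assume that the ideal of $\Sigma$ pulls back to $\mathcal O_Y(-F)$, and that $\operatorname{Supp}B\cup \operatorname{Supp}F$ is an snc divisor. If a vector bundle $\mathcal V$ on $Y$ is trivial on $F_{\rm red}$, then*
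$$R^1g_*\mathcal V(-\lfloor B\rfloor)=0\quad\text{near }\Sigma.$$

*Proof.* For $t\ge0$ put
$$\mathcal L_t=\mathcal O_Y(-\lfloor B+tF\rfloor)=\mathcal O_Y\bigl(K_Y+\lceil-(K_Y+B)-tF\rceil\bigr).$$
The divisor $-(K_Y+B)-tF$ is $g$-nef, and $g$ is birational. So $R^ig_*\mathcal L_t=0$ for $i>0$ by the Kawamata–Viehweg vanishing theorem.

The sheaves $\mathcal L_t$ form a discrete decreasing chain. Each successive quotient $\mathcal Q$ is a line bundle on a reduced subdivisor of $F$, and $H^1(\mathcal Q)=0$ by the vanishing above. Since $\mathcal V\otimes\mathcal Q\simeq\mathcal Q^{\oplus r}$, we get $H^1(\mathcal V\otimes\mathcal L_0/\mathcal L_n)=0$ for every integer $n\geq 0$. As $\mathcal L_n=\mathcal L_0(-nF)$, the theorem on formal functions gives the assertion. ∎

**2.4. Theorem.** *If $X$ has an lc stratification, every weak bundle $V$ on $X$ is effective.*

*Proof.* We may assume by induction that $V$ is effective on $X^{m-1}$. Let $x\in\overline{U^m}$. We may shrink $X$ to an affine neighbourhood of $x$, and assume $\dim U^m>0$. Let $\nu:N\to\overline{U^m}$ be the normalization, and put $\Sigma=\nu^{-1}(x)$. By (1.3), we can choose $g:Y\to N$ and $B$ satisfying the assumptions of (2.3) so that $V$ pulls back to a vector bundle $\mathcal V$ on $Y$. This bundle is trivial on $F_{\rm red}$ by (1.1.1).

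If $x\in X^{m-1}$, put $X'=X^{m-1}$. Otherwise shrink $X$ so that $X=U^m=N$ and $B^{=1}=0$. In this case put $X'=\{x\}$, and replace $B$ by $B+cF$, where $c>0$ is the least number for which some coefficient equals $1$. Conditions (a) and (b) still hold.

Write $-\lfloor B\rfloor=A-S$ with $S=B^{=1}$. Then $A$ is effective and exceptional, and has no component in common with $S$. In both cases
$$x\in X',\qquad g(S)=\nu^{-1}(X'),$$
and $\nu$ is an isomorphism over $X\setminus X'$. After shrinking $X$, we have a frame $e_1,\dots,e_r$ of weak sections of $V|_{X'}$. In the next two steps we work over $\operatorname{Spec}\mathcal O_{X,x}$, so that $N$ is semilocal with closed points $\Sigma$.

*Step 1: a frame with poles.* The divisor $S$ is weakly normal, so the $e_j$ give regular sections of $\mathcal V|_S\subset\mathcal V(A)|_S$. By (2.3) they lift to sections $\varphi_j\in H^0(Y,\mathcal V(A))$. Likewise the dual frame lifts to sections $\psi_j\in H^0(Y,\mathcal V^*(A))$. Since $A$ is exceptional and $N$ is normal,
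$$\psi_j(\varphi_k)\in H^0(Y,\mathcal O_Y(2A))=\mathcal O(N).$$
This function equals $\delta_{jk}$ on the dense subset $S\setminus A$ of $S$, hence on $g(S)\supset\Sigma$. So the matrix $(\psi_j(\varphi_k))$ is invertible over $\mathcal O(N)$. In particular, the $\varphi_j$ form a frame on $Y\setminus A$.

*Step 2: removing the poles.* Apply Step 1 to $V^{\otimes n}$, with the same $Y$ and $B$. It gives sections $\Phi_I\in H^0(Y,\mathcal V^{\otimes n}(A))$ which form a frame on $Y\setminus A$. Hence
$$\varphi_j^{\otimes n}=\sum_Ic_I\Phi_I\quad\text{with }c_I\in\mathcal O(Y\setminus A)=\mathcal O(N).$$
Thus $n$ times the polar divisor of $\varphi_j$ is at most $A$. Since this holds for every $n$, the section $\varphi_j$ has no pole. The same is true of $\psi_j$. As $(\psi_j(\varphi_k))$ is invertible, the $\varphi_j$ form a frame of $\mathcal V$ on all of $Y$.

*Step 3: gluing.* Spread this frame out over a neighbourhood of $x$. The fibres of $g$ are proper and connected, so $\varphi_j$ is a constant vector along each of them. A fibre over a point of $\nu^{-1}(X')$ meets $S$, so the constant there is the value of $e_j$. Hence $\varphi_j$ and $e_j$ together define a section of $V$ on $X$. It is a weak section, since it is regular on the disjoint union of $Y$ and a chart of $X'$. These sections form a frame. ∎

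**2.5. Proof of (0.1).** A smooth variety has an lc stratification with $B=0$. So a weak bundle on any variety $X$ becomes a vector bundle on each term of $X_\bullet$. Therefore (1.2.1) is an equivalence for every $X$.

Now let $X$ be as in (0.1). By (2.2) and (2.4), weak bundles on $X$ are vector bundles. This proves (i), and (ii) follows from (1.4).

For (iii), a morphism $X_\bullet\to[U/GL_r]$ gives by (i) a $GL_r$-torsor $P\to X$. It also gives an equivariant map $P\times_XX_0\to U$ which is constant on the fibres over $P$. The image of its graph in $P\times U$ is proper and bijective over the weakly normal variety $P$. So this image is the graph of a morphism $P\to U$, which is equivariant. Full faithfulness follows from (i), since maps $P\to U$ are determined by their values. ∎

The Du Bois condition alone gives the following part of (0.1). It explains why perfect Lie algebras appear in (0.2).

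**2.6. Proposition.** *On a Du Bois variety, weak bundles of rank one are effective, and so are extensions of effective weak bundles.*

*Proof.* Locally embed $X$ in a smooth variety. Let $E$ be the reduced inverse image of $X$ in a log resolution which is an isomorphism outside $X$. The map $\pi:E\to X$ has connected fibres, and $R\pi_*\mathcal O_E=\mathcal O_X$ by [19]. The snc divisor $E$ is semi-log canonical, so a weak bundle on $X$ is a vector bundle on $E$. It suffices to trivialize this bundle locally over $X$.

For extensions, use $R^1\pi_*\mathcal O_E=0$. For rank one, let $E_n$ be the $n$-th thickening of the fibre over a point, with nilradical $\mathcal J_n$. By the exponential, the class of the bundle on $E_n$ comes from $H^1(\mathcal J_n)\subset H^1(\mathcal O_{E_n})$. These groups form a pro-zero system. So the bundle is trivial on every $E_n$, and the theorem on formal functions applies. ∎

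## 3. An Acyclic Thickening of the Projective Plane

**3.1.** Let $\mathfrak g\neq0$ be balanced and perfect. We first normalize its presentation.

Introducing a new generator and a new relation for each inner bracket, we may assume that all relations have degree at most two. Let $W$ be the span of the generators in the free Lie algebra. The linear parts of the relations span $W$ because $\mathfrak g$ is perfect. They form a basis because the presentation is balanced. So the relations can be written
$$w=[\sigma(w)]\qquad(w\in W)\tag{3.1.1}$$
for a linear map $\sigma:W\to\Lambda^2W$, where $[u\wedge v]=[u,v]$. A nonzero vector in $\operatorname{Ker}\sigma$ can be eliminated together with one relation. We may therefore assume that $\sigma$ is injective.

A representation $\rho_0$ of $\mathfrak g$ on $\mathbb C^r$ is then the same as a linear map $\rho:\Lambda^2W\to M_r(\mathbb C)$ satisfying
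$$\rho(u\wedge v)=[\rho\sigma(u),\rho\sigma(v)].\tag{3.1.2}$$
The correspondence is $\rho_0=\rho\sigma$ and $\rho(u\wedge v)=[\rho_0(u),\rho_0(v)]$.

**3.2.** Write $\Omega^p=\Omega^p_{\mathbb P^2}$. The Euler sequence gives exact sequences
$$0\to\Omega^2\to\mathcal O(-2)^3\to\Omega^1\to0,\qquad 0\to S^2\Omega^1\to\mathcal O(-2)^6\to\mathcal O(-1)^3\to0.\tag{3.2.1}$$
The second shows that $S^2\Omega^1$ has no cohomology in any degree. Put
$$\mathcal A=\Omega^1\otimes W^*,\qquad \mathcal B=\Omega^1\otimes\Lambda^2W^*,$$
$$\mathcal C=S^2\mathcal A=(S^2\Omega^1\otimes S^2W^*)\oplus(\Omega^2\otimes\Lambda^2W^*),$$
$$\mathcal N=(S^2\Omega^1\otimes S^2W^*)\oplus(\mathcal O(-2)^3\otimes\Lambda^2W^*).$$
The first sequence gives an exact sequence $0\to\mathcal C\to\mathcal N\to\mathcal B\to0$. Let $q:\mathcal N\to\mathcal B\to\mathcal A$ be the surjection induced by $\sigma^*$. Define a commutative product on $\mathcal N$ by
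$$n\cdot n'=q(n)q(n')\in\mathcal C\subset\mathcal N.$$
Since $q(\mathcal C)=0$, all triple products vanish, so the product is associative. Put
$$Z=\operatorname{Spec}_{\mathbb P^2}(\mathcal O\oplus\mathcal N).$$
Then $Z_{\rm red}=\mathbb P^2$. As $\mathcal N$ has no cohomology,
$$H^0(Z,\mathcal O_Z)=\mathbb C,\qquad H^i(Z,\mathcal O_Z)=0\quad(i>0).\tag{3.2.2}$$

**3.3. Proposition.** *The isomorphism classes of bundles of rank $r$ on $Z$ which are trivial on $Z_{\rm red}$ correspond bijectively to those of $r$-dimensional representations of $\mathfrak g$. The trivial objects correspond.*

*Proof.* Bundles with a trivialization on $Z_{\rm red}$ are classified by $H^1(\mathbb P^2,\mathcal G)$, where $\mathcal G=1+M_r(\mathcal N)$. There is a central extension
$$0\to M_r(\mathcal C)\to\mathcal G\to M_r(\mathcal B)\to0.$$
We have $H^1(\mathcal C)=0$ and $H^2(\mathcal C)=H^2(\Omega^2)\otimes\Lambda^2W^*$. So $H^1(\mathcal G)$ injects into
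$$H^1(M_r(\mathcal B))=\operatorname{Hom}(\Lambda^2W,M_r(\mathbb C)),$$
and its image is the zero set of an obstruction with values in $H^2(M_r(\mathcal C))$.

We compute the obstruction on the standard affine covering. The cocycle $\theta_{ij}=d\log(t_i/t_j)$ generates $H^1(\Omega^1)$. Lift it to a cochain $n_{ij}$ with values in $\mathcal O(-2)^3$. Given $\rho$, put $g_{ij}=1+n_{ij}\otimes\rho$. The component of $g_{01}g_{12}-g_{02}$ in $M_r(\Omega^2\otimes\Lambda^2W^*)$ is
$$(n_{01}+n_{12}-n_{02})\otimes\rho+(\theta_{01}\wedge\theta_{12})\otimes[\rho\sigma,\rho\sigma],$$
where $[\rho\sigma,\rho\sigma]$ denotes the map given by the right side of (3.1.2).

Both coefficients are nonzero in $H^2(\Omega^2)=\mathbb C$. For the first, the connecting map $H^1(\Omega^1)\to H^2(\Omega^2)$ of (3.2.1) is bijective. The second is the square of the hyperplane class. So the obstruction vanishes exactly when
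$$c\rho+[\rho\sigma,\rho\sigma]=0$$
for a fixed $c\ne0$. This is (3.1.2) for $-\rho/c$. Changing the trivialization on $Z_{\rm red}$ conjugates $\rho$ by an element of $GL_r(\mathbb C)$. ∎

## 4. Rational Singularities

We first replace $Z$ by a divisor in a smooth variety. We then make its normal bundle negative and contract it. The second step is a standard device; compare [14].

**4.1. Proposition.** *There are an irreducible smooth projective variety $M'$, an effective divisor $D\subset M'$ with snc support, and a morphism $\mu:D\to Z$ with $R\mu_*\mathcal O_D=\mathcal O_Z$. Moreover, $\mu^*$ is an equivalence between bundles on $Z$ trivial on $Z_{\rm red}$ and bundles on $D$ trivial on $D_{\rm red}$.*

*Proof.* The surjection $\operatorname{Sym}\mathcal N\to\mathcal O\oplus\mathcal N$ embeds $Z$ in a vector bundle over $\mathbb P^2$. Let $M$ be its projective completion, and $\mathcal I\subset\mathcal O_M$ the ideal of $Z$.

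Locally on $\mathbb P^2$, choose a basis of $\mathcal N$ consisting of:

- elements $v_a$ lifting a basis of $\mathcal A$;
- the elements $c_{ab}=q(v_a)q(v_b)$ of $\mathcal C$, for $a\le b$;
- a basis $w_l$ of a complement of $\mathcal C$ in $\operatorname{Ker}q$.

Use $v_a$, $w_l$ and $c'_{ab}=c_{ab}-v_av_b$ as fibre coordinates, with weights $1$, $2$ and $3$. Then $\mathcal I$ is generated by the monomials of weight at least $3$. In particular it is integrally closed.

Let $\mu:M'\to M$ be a principalization of $\mathcal I$ which is functorial for smooth morphisms [13, Chapter 3], and write $\mathcal I\mathcal O_{M'}=\mathcal O(-D)$. Over each of the above charts, functoriality makes $\mu$ the product of the base with a torus-equivariant, hence toric, morphism.

In such a chart let $T$ be the pull-back of the sum of the coordinate hyperplanes. It is principal, its support is the toric boundary, and $K_{M'}\sim -T_{\rm red}$ locally over $\mathbb P^2$. For $t\ge0$ and small $\varepsilon>0$ we therefore have
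$$-\lceil tD\rceil\sim K_{M'}+\lceil-tD+\varepsilon T\rceil.$$
Since $-D$ is $\mu$-nef, Kawamata–Viehweg vanishing gives
$$R^i\mu_*\mathcal O(-\lceil tD\rceil)=0\qquad(i>0).$$
Moreover $\mu_*\mathcal O(-D)=\mathcal I$ and $\mu_*\mathcal O(-D_{\rm red})=\sqrt{\mathcal I}$. Hence $R\mu_*\mathcal O_D=\mathcal O_Z$ and $R\mu_*\mathcal O_{D_{\rm red}}=\mathcal O_{\mathbb P^2}$.

The sheaves $\mathcal O(-\lceil tD\rceil)$ for $0\le t\le1$ induce a finite filtration of $\mathcal O_D$. Its graded pieces
$$\mathcal Q_0=\mathcal O_{D_{\rm red}},\ \mathcal Q_1,\dots,\mathcal Q_k\tag{4.1.1}$$
are $\mathcal O_{D_{\rm red}}$-modules with $R^i\mu_*\mathcal Q_j=0$ for $i>0$. Let $\mathcal V$ be a bundle on $D$ with a frame on $D_{\rm red}$. Since $\mathcal V\otimes\mathcal Q_j\simeq\mathcal Q_j^{\oplus r}$, the frame lifts to $D$ locally over $Z$. So $\mu_*\mathcal V$ is a bundle on $Z$, it is trivial on $Z_{\rm red}$, and $\mu^*\mu_*\mathcal V=\mathcal V$. Full faithfulness follows from $\mu_*\mathcal O_D=\mathcal O_Z$. ∎

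**4.2.** Choose a very ample line bundle $L$ on $M'$ such that $L(D)$ is very ample and
$$H^i(\mathcal Q_j\otimes L^n)=0\qquad(i>0,\ n\ge1,\ 0\le j\le k).\tag{4.2.1}$$
Let $s$ be the canonical section of $\mathcal O(D)$, and $h$ a general section of $L(D)$. Let $\xi$ be the tautological section of $L^{-1}$ on $\operatorname{Spec}_{M'}\bigoplus_{n\ge0}L^n$. Define a hypersurface in this space by
$$Y=\{s=\xi h\}.$$

At a singular point, $Y$ has an equation $z_1^{a_1}\cdots z_l^{a_l}=\xi h$ in étale coordinates. This is a normal Gorenstein toric singularity. So $Y$ has canonical, and in particular rational, singularities. It is irreducible, because it has pure dimension $\dim M'$, is isomorphic to $M'$ over $\{h\ne0\}$, and has smaller dimension over $\{h=0\}$. The Cartier divisor $\{\xi=0\}$ of $Y$ is isomorphic to $D$, and we denote it by $D$. Then
$$\mathcal O_Y(-nD)/\mathcal O_Y(-(n+1)D)=\mathcal O_D\otimes L^n.\tag{4.2.2}$$

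The variety $Y$ is projective over the affine cone of $(M',L)$, and the map is an embedding outside $D$. Let
$$f:Y\to X=\operatorname{Spec}H^0(Y,\mathcal O_Y)$$
be its Stein factorization. Then $X$ is normal, and $f$ contracts the connected divisor $D$ to a point $x$. The complement $X\setminus\{x\}\simeq Y\setminus D$ is smooth.

The sheaves (4.2.2) have no higher cohomology. For $n=0$ this follows from (3.2.2) and (4.1), and for $n\ge1$ from (4.2.1). The theorem on formal functions gives $R^if_*\mathcal O_Y=0$ for $i>0$. Hence $(X,x)$ is an isolated rational singularity.

**4.3. Proof of (0.2).** We may assume $\mathfrak g\neq0$, since for $\mathfrak g=0$ any isolated klt singularity will do by (0.1). Take $(X,x)$ as in (4.2).

Let $U\to X$ be an étale neighbourhood with a single point over $x$. By (2.4), applied to $Y_U$, and by (1.4), weak bundles on $U$ are equivalent to vector bundles on $Y_U$ which are trivial on $D_{\rm red}$. In view of (2.5), (3.3) and (4.1), it remains to prove the following claim: restriction to $D$ is a bijection from the isomorphism classes of germs of such bundles to the isomorphism classes of bundles on $D$ trivial on $D_{\rm red}$.

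Let $\mathcal V$ be a bundle on $D$ which is trivial on $D_{\rm red}$. By (4.1.1) and (4.2.1),
$$H^i(D,\mathcal End(\mathcal V)\otimes L^n)=0\qquad(i=1,2,\ n\ge1).$$

By the vanishing of $H^2$, the bundle $\mathcal V$ extends successively to all the schemes $nD\subset Y$. Grothendieck's existence theorem gives a bundle on $Y\times_X\operatorname{Spec}\widehat{\mathcal O}_{X,x}$. Artin approximation [1] then gives a bundle on some $Y_U$ with the same restriction to $D$. This proves surjectivity.

By the vanishing of $H^1$, an isomorphism on $D$ between two bundles on $Y_U$ lifts to all the $nD$. By the theorem on formal functions, it is the restriction of a homomorphism defined over a neighbourhood of the point of $U$ above $x$. This homomorphism is an isomorphism after shrinking $U$. This proves injectivity. ∎

*Remark.* A nontrivial representation gives a non-effective weak bundle on some $U$. Its pull-back to any resolution of $U$ is a vector bundle by (2.4), and this bundle does not descend. If the resolution dominates $Y_U$, the bundle is trivial on every reduced fibre.

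## 5. Undecidability

**5.1.** Let $R$ be a finitely presented associative $\mathbb Q$-algebra. We can choose a finite-dimensional space $R_1$ of generators, with a distinguished element $1$, and a finite list $\mathcal T$ of triples $(a,b,c)$ in $R_1$, so that $R$ is defined by the relations that $1$ is the unit and that $ab=c$ for $(a,b,c)\in\mathcal T$. For example, take for $R_1$ the polynomials of bounded degree modulo the span of the given relators. We include in $\mathcal T$ the triples $(1,a,a)$ and $(a,1,a)$ for $a$ in a basis.

Let $\mathfrak h$ be the complex Lie algebra with generators $X_{ij}(a)$, linear in $a\in R_1$, for $0\le i\ne j\le4$, and the following Steinberg relations:
$$\begin{aligned}[X_{ij}(a),X_{kl}(b)]&=0&&(j\ne k,\ l\ne i),\\ [X_{ij}(a),X_{jk}(b)]&=X_{ik}(c)&&(i\neq k,\ (a,b,c)\in\mathcal T).\end{aligned}\tag{5.1.1}$$
Write $X_{ij}=X_{ij}(1)$. The next argument is of the kind used for finite presentations of Steinberg groups [17].

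**5.2. Lemma.** *If $\mathfrak h$ has a nonzero finite-dimensional quotient $\mathfrak l$, then $R\otimes\mathbb C$ has a nonzero finite-dimensional module.*

*Proof.* Let the generators act on $\mathfrak l$ by the adjoint action. Variable indices range over $\{1,2,3,4\}$. Say that $m\in\mathfrak l$ has *type $i$* if, for all $a,b\in R_1$:

(a) $X_{jk}(a)m=0$ whenever $k\ne i$;

(b) $X_{ji}(a)X_{li}(b)m=0$ whenever $j,l\ne i$.

Condition (a) alone implies
$$X_{jk}(a)X_{li}(b)m=0\qquad(k\ne i,l).\tag{5.2.1}$$
If $j\ne i$, the two operators commute. If $j=i$, choose $p\notin\{i,k,l\}$ and write $X_{ik}(a)=[X_{ip},X_{pk}(a)]$. Then $X_{pk}(a)$ kills $X_{li}(b)m$ by the first case, and $X_{ip}X_{li}(b)m=-X_{lp}(b)m=0$.

We claim that $m'=X_{li}(b)m$ has type $l$ when $m$ has type $i$. Condition (a) for $m'$ follows from (5.2.1) and from (b) for $m$. To prove (b) for $m'$, let $j,j'\ne l$, and choose $p\notin\{j,j',l\}$ and $p'\notin\{j',p,l\}$. Write $X_{jl}(a)=[X_{jp}(a),X_{pl}]$ and $X_{j'l}(a')=[X_{j'p'}(a'),X_{p'l}]$. Applying (5.2.1) to $m'$ twice gives
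$$X_{jl}(a)X_{j'l}(a')m'=X_{jp}(a)X_{j'p'}(a')X_{p'l}X_{pl}\,m'.$$
The last two operators commute and $p\ne p'$, so we may assume $p\ne i$. Then $X_{pl}m'=X_{pi}(b)m$, and $X_{p'l}$ kills this by (5.2.1). This proves the claim.

Thus $T_a=X_{12}(a)X_{21}$ acts on the space $M$ of elements of type $1$. For $m$ of type $i$, distinct $i,j,k$ and $(a,b,c)\in\mathcal T$, we have $X_{kj}(a)X_{ji}(b)m=X_{ki}(c)m$. It follows that $T_b=X_{13}(b)X_{31}$ on $M$, and that
$$T_aT_b=X_{12}(a)X_{21}X_{13}(b)X_{31}=X_{12}(a)X_{23}(b)X_{31}=T_c.$$
So $T_1M$ is a module over $R\otimes\mathbb C$. It contains the image of $X_{10}$, which has type $1$ and is fixed by $T_1$. This image is nonzero, because $X_{10}$ generates $\mathfrak h$ as an ideal. ∎

**5.3. Proposition.** *From a presentation of $R$ one can compute a balanced presentation over $\mathbb Q$ of a perfect Lie algebra $\mathfrak g$ with the following property: $\mathfrak g$ has a nontrivial finite-dimensional representation if and only if $R\otimes\mathbb C$ has a nonzero finite-dimensional module.*

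*Proof.* Give $X_{ij}(a)$ the weight $2(j-i)$, and a new symbol $e$ the weight $2$. Let $\mathcal S$ be the finite set consisting of:

- the element $e-\sum_iX_{i,i+1}$;
- the relators (5.1.1) of nonzero weight;
- the brackets of the relators of weight zero with the generators $X_{ij}(a)$.

Here free parameters run over a basis of $R_1$. Each $s\in\mathcal S$ has a weight $w(s)\ne0$. Let $\mathfrak g$ have generators $e,f,h$, $X_{ij}(a)$ and $y_s$ for $s\in\mathcal S$. Its relations are the three relations of $\mathfrak{sl}_2$ and
$$[h,X_{ij}(a)]=2(j-i)X_{ij}(a),\qquad [h,y_s]-w(s)y_s=s.$$
This presentation is balanced, and $\mathfrak g$ is perfect.

A nonzero module $M$ gives a nontrivial representation on $\mathbb C^5\otimes M$. Let $X_{ij}(a)$ act by $E_{ij}\otimes a$, let $e,h,f$ act by the principal $\mathfrak{sl}_2$-triple, and let $y_s$ act by zero.

Conversely, $h$ is diagonalizable in any finite-dimensional representation. Each $s$ acts by an element of both the kernel and the image of $\operatorname{ad}h-w(s)$, so it acts by zero. If all $X_{ij}(a)$ act by zero, then so do $e$, $f$, $h$ and the $y_s$. Otherwise their images generate a nonzero perfect Lie algebra in which the relators of weight zero are central. Its quotient by the centre is a nonzero finite-dimensional quotient of $\mathfrak h$, and (5.2) applies. ∎

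**5.4. Proof of (0.3).** By a theorem of Slobodskoi, there is a finitely presented group $\Gamma$ for which no algorithm decides whether a word $w$ is trivial in every finite quotient; see [3, §2]. Let $R_w$ be obtained from $\mathbb Q[\Gamma]$ by adjoining noncommuting variables $a,b,a',b'$ and the relation
$$a(w-1)b+a'(w-1)b'=1.$$

Suppose that $w$ survives in a finite quotient of order $n$. Then $w-1$ has rank at least $n/2$ in the regular representation, so the relation can be solved there. Conversely, $w$ acts nontrivially on any nonzero finite-dimensional module over $R_w\otimes\mathbb C$. It then survives in a finite quotient, because finitely generated linear groups are residually finite.

Apply (5.3) to $R_w$, and then the constructions of §§3–4. If the elimination in (3.1) leaves no generators, take an ordinary double point. These constructions can be carried out algorithmically over $\mathbb Q$. Indeed, principalization is algorithmic, (4.2.1) is ensured by computing Castelnuovo–Mumford regularities, and a section of $L(D)$ transversal to $D_{\rm red}$ is found by search. By (0.2), all germs at the resulting rational singularity are trivial exactly when $w$ is trivial in every finite quotient of $\Gamma$. ∎
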